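\documentclass[pra,twocolumn]{revtex4-1}

\usepackage{amsmath}

\newcommand\up{{\uparrow}}
\newcommand\dn{{\downarrow}}
\newcommand\cC{\mathcal{C}}
\newcommand\cM{\mathcal{M}}

\begin{document}

\title{Exact momentum-resolved spectrum of a Fermi gas at large detuning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the incoherent part of the momentum-resolved radio-frequency spectrum of a two-component Fermi gas at large detuning $\delta$, without expanding in the interaction strength. Away from the back-bending branch, we obtain the leading term in closed form, including the rescattering of the recoiling atoms. Its only many-body inputs are the three-body contacts, and it holds at any temperature and polarization. At fixed momentum the spectrum decays as $\delta^{-5.273}$, and at high momentum it has an inverse square-root edge at $3/2$ of the free-atom energy. Recent values of the three-body contact leave no free parameter. On the branch itself, we prove that the limiting line shape is a projection of the momentum distribution of close pairs.
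\end{abstract}

\maketitle

Ultracold Fermi gases near a Feshbach resonance combine a simple Hamiltonian with strong correlations. Momentum-resolved radio-frequency (rf) spectroscopy measures their occupied spectral function \cite{Stewart,Sagi,Li}. The spectra contain a quasiparticle peak and a broad incoherent part, which bends back towards large removal energies at high momentum.

Doggen and Kinnunen \cite{DK} described these spectra with a perturbative extension of Brueckner-Goldstone theory. They singled out four features of the incoherent part: a background at low momenta, an asymmetric line at high momenta, a width linear in momentum, and a narrow component that they expected in the superfluid. Their approximation is uncontrolled at strong coupling, depends on a broadening parameter, and can give negative spectral weight. It also keeps at most one recoiling atom. At zero temperature and zero broadening, its spectrum therefore vanishes outside a bounded window of frequencies.

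The ladder theory of Schneider and Randeria has such a window too \cite{SR}. Other ladder calculations \cite{CAL,Palestini}, including recent self-consistent ones in real frequency \cite{Johansen,Enss}, are likewise approximate at strong coupling. Exact information comes from the operator product expansion (OPE) \cite{BP}. For the single-particle Green's function it has been carried to operators of dimension five \cite{Nishida,Gubler}, which give no occupied weight away from the back-bending branch. Son and Thompson identified the role of three-body operators in the dynamic structure factor by power counting \cite{ST}. Werner and Leyronas related equal-time correlations and losses to a three-body contact \cite{WL}, which has now been calculated at high temperature \cite{LW} and measured \cite{Heintze}. Three-body contributions to nuclear spectral functions have been modeled \cite{AS}, but to our knowledge the corresponding exact spectrum of the Fermi gas has not been obtained.

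Here we calculate it. The main result, Eq.~\eqref{eq:main}, gives the exponent, the amplitude and the full scaling function of the continuum surrounding the back-bending branch. Together with a limit theorem for the branch, it gives an exact asymptotic statement about each of the four features above.

\section{Results}

{\bf Model and contacts.}
We set $\hbar=m=k_\mathrm{B}=1$ and $\epsilon_k=k^2/2$. The gas is homogeneous and isotropic, with volume $V$ and density $n=n_\up+n_\dn=k_\mathrm{F}^3/3\pi^2$. When an $\up$ and a $\dn$ atom approach to a distance $r$, the wave function obeys
\begin{equation}
\Psi=\left(\frac1r-\frac1a\right)A({\bf R},X)+O(r),
\label{eq:bp}
\end{equation}
where $a$ is the scattering length, ${\bf R}$ is the center of the pair, and $X$ denotes the other atoms. The rf field transfers $\up$ atoms to a noninteracting third state. For an eigenstate of energy $E$ the spectrum is
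\begin{equation}
S_k(\delta)=2\pi\sum_f|\langle f|c_{{\bf k}\up}|\Psi\rangle|^2\,
\delta_\mathrm{D}(\delta-\epsilon_k-E_f+E),
\end{equation}
where $\delta_\mathrm{D}$ is the Dirac function. A thermal average is understood at temperature $T>0$. The integral $\int S_k\,d\delta/2\pi$ is the occupation number.

Define the pair field $\Phi$ by letting $\Phi({\bf R})\Psi$ have the wave function $4\pi\sqrt{N_\up N_\dn}\,A({\bf R},X)$. The center-of-mass momentum distribution of close pairs is
\begin{equation}
n_P({\bf K})=\frac1V\Big\|\int d{\bf R}\,e^{-i{\bf K\cdot R}}\Phi({\bf R})\Psi\Big\|^2 ,
\end{equation}
and $\cC_2=V^{-1}\sum_{\bf K}n_P({\bf K})$ is Tan's contact density \cite{Tan}.

We use the following results of Refs.~\cite{WL,LW}. The density of $\up\up\dn$ triplets with hyperradius $[2(r_{12}^2+r_{13}^2+r_{23}^2)/3]^{1/2}<\rho$ behaves as $\cC_{2,1}\rho^{2s+2}$ for $\rho\to0$. The contact $\cC_{1,2}$ is defined likewise for $\up\dn\dn$ triplets, and $\cC_3=\cC_{2,1}+\cC_{1,2}$. The exponent $s=1.772724\ldots$ is the lowest positive root of
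\begin{equation}
\frac{s\cos(\pi s/6)-\sqrt3\sin(\pi s/6)}{(1-s^2)\sin(\pi s/2)}=\frac{\sqrt3}{4}.
\label{eq:s}
\end{equation}
Each kind of triplet contributes its own term to the tail
\begin{equation}
n_P(K)\simeq\cM\,\frac{\cC_{2,1}+\cC_{1,2}}{K^{2s+4}},\qquad \cM=2272.3 .
\label{eq:nptail}
\end{equation}

{\bf The back-bending branch.}
Removing one atom of a close pair leaves its partner with momentum near $-{\bf k}$, which costs $\delta\approx k^2$. We therefore write $\delta=k^2+ky$. In Section~\ref{sec:methods} we prove that in a periodic box, for any continuous $h$ of compact support,
\begin{equation}
\int\frac{d\delta}{2\pi}\,k^4S_k(\delta)\,h(y)\;\longrightarrow\;
\frac1V\sum_{\bf K}n_P({\bf K})\,h(-{\bf e\cdot K})
\label{eq:ridge}
\end{equation}
as $k\to\infty$ and $\hat{\bf k}\to{\bf e}$. This convolution form is familiar as a model in nuclear physics \cite{CS,Weiss}. The proof shows that rescattering of the partner, however strong the interaction, does not alter the limit.

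Now let $V\to\infty$, and separate a possible condensate term $\cC_0=\lim n_P({\bf 0})/V$ from the integrable part of $n_P$. Equation~\eqref{eq:ridge} becomes $k^5S_k\to F(y)$, with
\begin{equation}
F(y)=2\pi\cC_0\,\delta_\mathrm{D}(y)+\frac1{2\pi}\int_{|y|}^\infty dK\,K\,n_P(K).
\label{eq:F}
\end{equation}
The width is thus linear in $k$ at every coupling. The line shape also determines the pair distribution, through $n_P(K)=-2\pi F'(K)/K$. A pair condensate adds a component of width $o(k)$ carrying the fraction $\cC_0/\cC_2$ of the weight. This is the narrow feature anticipated in Ref.~\cite{DK}; an analogous peak has been proposed for dimer-projection spectroscopy \cite{PY}.

As an example, take a balanced gas at $T=0$ to leading order in $a$. Then $n_P$ is $(4\pi a)^2$ times the overlap of two Fermi seas, $n_\up(1-\frac32\zeta+\frac12\zeta^3)$ with $\zeta=K/2k_\mathrm{F}<1$. With $z=|y|/2k_\mathrm{F}<1$, we find
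\begin{equation}
F=\frac{8a^2k_\mathrm{F}^5}{15\pi}(1-z)^3(1+3z+z^2).
\end{equation}
The half maximum is at $z=0.406$, giving a full width $3.25\,E_\mathrm{F}\,k/k_\mathrm{F}$. Fermi motion alone thus produces a slope close to the value $3.34$ found in Ref.~\cite{DK} at $k_\mathrm{F}a=-4$ and $T=0.2\,T_\mathrm{F}$.

{\bf The three-body continuum.}
Away from the branch, at least two atoms must share the recoil. If their relative momentum is $p$, then $\delta=3k^2/4+p^2$. The natural variable is
\begin{equation}
t=\frac{2p}{k}=\sqrt{\frac{4\delta}{k^2}-3}\,.
\end{equation}
The threshold is at $t=0$, the branch is at $t=1$, and fixed momentum with $\delta\to\infty$ corresponds to $t\to\infty$. For $t>0$, $t\neq1$ and $\delta\to\infty$, we find
\begin{align}
S_k(\delta)\simeq{}&\frac{\cM}{2\pi}\,\frac{t\,(3+t^2)^{s+3/2}}{\delta^{s+7/2}}\nonumber\\
&\times\Big[\cC_{2,1}\big(f_d+\mathrm{Re}\,w^2\big)+\cC_{1,2}\big(f_d-f_x\big)\Big].
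\label{eq:main}
\end{align}
The three functions of $t$ are
\begin{align}
f_d&=\frac{|1-t|^{-2s-2}-(1+t)^{-2s-2}}{4(s+1)\,t},
\label{eq:fd}\\
f_x&=\frac{1-t^2}{(1+t^2)^{s+3}}\;
{}_2F_1\!\left(\frac12,\frac{s+3}2;\frac32;\frac{4t^2}{(1+t^2)^2}\right),
\label{eq:fx}\\
w&=\frac{(t+s)(t+1)^{-s}-(t-s)(t-1+i0)^{-s}}{2t\,(s^2-1)\,e^{-i\pi s/2}\sin(\pi s/2)} .
\label{eq:w}
\end{align}
Here $f_d$ is the direct term, $f_x$ describes the exchange of two recoiling $\dn$ atoms, and $w$ describes the resonant rescattering of a recoiling $\up\dn$ pair. Both terms in the square bracket are nonnegative.

Equation~\eqref{eq:main} holds in the normal and superfluid phases, at any temperature and polarization. With $k_0=\max(k_\mathrm{F},\sqrt T,1/|a|)$, it requires $\delta\gg k_0^2$ and a distance much larger than $kk_0$ from both the branch and the threshold. The first correction is of relative order $\delta^{-0.39}$, and its form is given in Section~\ref{sec:methods}. Further corrections are of relative order $1/(a\sqrt\delta)$ and $\delta^{-0.70}$.

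{\bf Background, asymmetry, and edge.}
For $t\to\infty$ we have $f_d\simeq-f_x\simeq t^{-2s-4}$, while $w=O(t^{-s-3})$. At every fixed momentum, including those inside the Fermi sea, the background therefore ends in the same tail,
\begin{equation}
S_k(\delta)\simeq\frac{\cM}{2\pi}\,\frac{\cC_{2,1}+2\,\cC_{1,2}}{\delta^{s+7/2}} .
\label{eq:tail}
\end{equation}
The frequency moments of $S_k$ are finite up to the fourth, and the fifth diverges. In the normal phase $-2\,\mathrm{Im}\,\Sigma\simeq\delta^2S_k$ at $\omega=\epsilon_k-\delta$, so the imaginary part of the retarded self-energy decays as $|\omega|^{-3.273}$ for $\omega\to-\infty$.

For the balanced unitary gas the amplitude is now known in two limits. Reference~\cite{Heintze} measured $\xi_3=1.5(2)$ at low temperature, using a hyperradius smaller than ours by $\sqrt2$. In our convention this means $\cC_3=2^{-s-1}\xi_3\,n^{(2s+5)/3}$. At high temperature, $\cC_3=4.555\,n^3T^{s-2}$ \cite{LW}. Hence
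\begin{equation}
E_\mathrm{F}S_k\simeq\left(\frac{E_\mathrm{F}}{\delta}\right)^{5.273}\times
\begin{cases}
0.15(2), & T\to0,\\
2.15\,(T_\mathrm{F}/T)^{0.227}, & T\gg T_\mathrm{F}.
\end{cases}
\end{equation}

Near the branch, $t=(1+4y/k)^{1/2}$ and $f_d$ dominates. For $k_0\ll|y|\ll k$, Eq.~\eqref{eq:main} reduces to
\begin{equation}
S_k\simeq\frac{\cM\,\cC_3}{4\pi(s+1)\,k^5|y|^{2s+2}}
\left[1+2s\frac yk+O\!\left(\frac{y^2}{k^2}\right)\right].
\label{eq:wing}
\end{equation}
The leading term agrees with Eqs.~\eqref{eq:nptail} and \eqref{eq:F}, so the two results join. The next term gives the asymmetry of the wings. The high-detuning wing is the heavier one, and the coefficient $2s$ does not depend on the state.

At threshold, $w\simeq s\cot(\pi s/2)/[(s^2-1)t]$, so that $\mathrm{Re}\,w^2\simeq4.92/t^2$. Consequently
\begin{equation}
S_k\propto\cC_{2,1}\,k^{-2s-6}\left(\delta-\tfrac32\epsilon_k\right)^{-1/2}.
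\end{equation}
This is a second, weak back-bending feature, rounded on the scale $kk_0$. It arises from an $\up\dn$ pair recoiling with almost no relative momentum. The $\dn\dn$ channel has $f_d-f_x\simeq\frac23[(s+2)^2+2]t^2$ and vanishes at threshold with the $p$-wave power $3/2$.

{\bf Dilute Fermi liquid.}
In a normal degenerate gas with $k_\mathrm{F}|a|\ll1$ there is also an intermediate range, $E_\mathrm{F}\ll\delta\ll1/a^2$. There the continuum first appears at order $a^4$. It is given by Eq.~\eqref{eq:main} with $s=1$ and the replacements
\begin{align}
\cM\cC_{2,1}&\to\tfrac13(4\pi a)^4\,n_\up^2n_\dn\langle K^2\rangle_\up ,
\label{eq:bweak}\\
\mathrm{Re}\,w^2&\to\frac4{(1-t^2)^4}+\frac2{(1-t^2)^3}+\frac{L}{t(1-t^2)^2}.
\label{eq:wweak}
\end{align}
Here $L=\ln|(1+t)/(1-t)|$, and $\langle K^2\rangle_\up$ is the mean squared momentum of the ideal $\up$ gas. The replacement for $\cM\cC_{1,2}$ follows by exchanging spins. For a balanced gas at $T=0$, the low-momentum background is
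\begin{equation}
S_k(\delta)\simeq\frac{16}{45\pi^3}\,\frac{a^4k_\mathrm{F}^{11}}{\delta^{9/2}} .
\end{equation}
It crosses over to Eq.~\eqref{eq:tail} near $\delta\sim1/a^2$.

\section{Discussion}

The large-detuning spectrum consists of a ridge fixed by the momentum distribution of close pairs and a continuum fixed by the three-body contacts. The continuum extends far outside the window of Refs.~\cite{DK,SR}. Its irrational exponent comes from the repeated exchange of a partner between two identical atoms. These results are constraints that any exact calculation or analytic continuation of the spectral function must satisfy.

Equation~\eqref{eq:tail} also allows $\cC_3$ to be measured without the nonuniversal loss parameter that had to be calibrated in Ref.~\cite{Heintze}. The tail does not depend on momentum, so data at different low momenta can be summed. Probing each spin state in turn separates $\cC_{2,1}$ from $\cC_{1,2}$. The signal is weak, however, and the corrections decay slowly.

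The results differ in their status. Equation~\eqref{eq:ridge} is proved for a finite system within the zero-range model. Equation~\eqref{eq:main} rests on the OPE, as do the field-theoretic derivations of Tan's relations, and we do not prove the OPE itself. Nothing here determines the quasiparticle weight or the effective mass, which belong to the region $\delta\sim E_\mathrm{F}$.

\section{Methods}
\label{sec:methods}

We first rewrite the spectrum exactly in terms of the pair field. We then treat the branch, and finally the continuum.

{\bf Equation of motion.}
Let $H_0$ be the kinetic energy. Because $-\nabla^2r^{-1}=4\pi\delta_\mathrm{D}({\bf r})$, Eq.~\eqref{eq:bp} implies
\begin{equation}
H_0\Psi=E\Psi+4\pi\sum_{i\in\up,\,j\in\dn}\delta_\mathrm{D}({\bf r}_{ij})A_{ij}
\end{equation}
in the sense of distributions. Multiply by $\sqrt{N_\up/V}\,e^{-i{\bf k\cdot r}_1}$ and integrate over the position ${\bf r}_1$ of one $\up$ atom. The terms with $i\neq1$ are the contact terms of the remaining atoms, and they turn $H_0$ into the interacting Hamiltonian $H$. The terms with $i=1$ form a source. Up to an irrelevant sign,
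\begin{align}
(H+\epsilon_k-E)\,c_{{\bf k}\up}\Psi&=B_{\bf k}\varphi ,
\label{eq:eom}\\
B_{\bf k}\varphi&=\int d{\bf R}\,e^{-i{\bf k\cdot R}}\,\psi_\dn^\dagger({\bf R})\,\varphi({\bf R}),
\end{align}
where $\varphi({\bf R})=\Phi({\bf R})\Psi/\sqrt V$ and $\|\varphi\|^2=\cC_2$. Projection on $\langle f|$ gives
\begin{equation}
\delta^2S_k(\delta)=2\pi\big\langle B_{\bf k}\varphi\big|\,
\delta_\mathrm{D}(\delta-\epsilon_k-H+E)\,\big|B_{\bf k}\varphi\big\rangle .
\label{eq:W}
\end{equation}

{\bf Proof of Eq.~\eqref{eq:ridge}.}
Besides Eq.~\eqref{eq:eom} and $\cC_2<\infty$, we use two defining properties of the model: $H$ is self-adjoint, and it equals $H_0$ on smooth functions supported away from coincident positions. The argument adapts the high-velocity limit of scattering theory \cite{EW}.

The operator $B_{\bf k}$ multiplies a function of $({\bf R},X)$ by a phase and antisymmetrizes it, so $\|B_{\bf k}\|\le\sqrt{N_\dn}$. For square-integrable $\phi$ and $\phi'$,
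\begin{align}
&\langle B_{\bf k}\phi|B_{\bf k}\phi'\rangle-\langle\phi|\phi'\rangle\nonumber\\
&\quad=-(N_\dn-1)\int e^{i{\bf k\cdot(r-r')}}\phi^*({\bf r},{\bf r}',Y)\,\phi'({\bf r}',{\bf r},Y),
\label{eq:exch}
\end{align}
where ${\bf r}$ and ${\bf r}'$ are $\dn$ positions, $Y$ denotes the rest, and all are integrated over. This tends to zero by the Riemann-Lebesgue lemma.

Let $\Lambda=(H-\epsilon_k-E)/k$, whose spectral variable is $y$, and let ${\bf P}=-i\nabla_{\bf R}$. If $\phi$ is smooth and supported away from coincidences, then
\begin{equation}
\Lambda B_{\bf k}\phi=B_{\bf k}\Big[-\hat{\bf k}\cdot{\bf P}+\frac{H_0-E}{k}\Big]\phi .
\label{eq:boost}
\end{equation}
Fix a real $\tau$. Let $Z$ be the set of configurations in which two positions coincide after ${\bf R}$ is shifted by $\sigma{\bf e}$, for some $|\sigma|\le|\tau|$. This set is closed, is symmetric under permutations of identical atoms in $X$, and has measure zero. Smooth antisymmetric functions supported outside $Z$ are therefore dense.

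For such a $\phi$, Eq.~\eqref{eq:boost} applies to every $\phi_\sigma=e^{i\sigma{\bf e\cdot P}}\phi$ with $|\sigma|\le|\tau|$. Integrating the $\sigma$ derivative of $e^{-i(\tau-\sigma)\Lambda}B_{\bf k}\phi_\sigma$ gives
\begin{align}
&\big\|e^{-i\tau\Lambda}B_{\bf k}\phi-B_{\bf k}\phi_\tau\big\|\nonumber\\
&\quad\le|\tau|\sqrt{N_\dn}\,\Big\|\Big[({\bf e}-\hat{\bf k})\cdot{\bf P}+\frac{H_0-E}{k}\Big]\phi\Big\|\to0 .
\end{align}
The operators on the left are uniformly bounded, so the convergence extends to all square-integrable $\phi$, including $\varphi$. With Eq.~\eqref{eq:exch},
\begin{equation}
\langle B_{\bf k}\varphi|e^{-i\tau\Lambda}|B_{\bf k}\varphi\rangle\to
\frac1V\sum_{\bf K}n_P({\bf K})\,e^{i\tau{\bf e\cdot K}} .
\end{equation}
By Eq.~\eqref{eq:W}, the left side is the Fourier transform in $y$ of the positive measure $\delta^2S_k\,d\delta/2\pi$. L\'evy's continuity theorem gives weak convergence of this measure. Since $\delta^2/k^4=(1+y/k)^2\to1$ uniformly on the support of $h$, Eq.~\eqref{eq:ridge} follows. Dominated convergence extends it to mixtures with finite mean contact.

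{\bf Selection of operators.}
Scale $k\to\lambda k$ and $\delta\to\lambda^2\delta$. The OPE of $\psi_\up^\dagger\psi_\up$ expands $S_k$ in expectation values of local operators with state-independent coefficients. An operator of dimension $\Delta$ enters at order $\lambda^{-2-\Delta}$, with corrections in powers of $1/(\lambda a)$.

The coefficient of a $j$-body operator is fixed by the $j$-atom problem, in which $j-1$ atoms carry the momentum $-{\bf k}$. As in Ref.~\cite{ST}, kinematics then restricts its support. One-body operators contribute only at $k=\delta=0$, and two-body operators only on the line $\delta=k^2$. For $j\ge3$ the support lies in $\delta\ge\epsilon_k\,j/(j-1)$. At $t>0$, $t\ne1$, the expansion therefore starts with three-body operators, and no lower-order terms need to be subtracted in the matching.

The expansion remains local when $k$ stays small. In Eq.~\eqref{eq:W} the large energy is then carried by two atoms moving apart, which must be reabsorbed before they separate.

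Dimensions of operators equal energies in a unit-frequency harmonic trap \cite{NS}. The lowest three-atom annihilation operator $O_\mu$ has angular momentum $l=1$, projection $\mu$, and dimension $s+5/2$. The next has $l=0$, with $s_0=2.166$ in place of $s$ \cite{WC}. The lowest four-atom operator has dimension $5.01$ \cite{Nishida,WL}. In an isotropic state, the leading bilinear operators thus have dimensions
\begin{equation}
2s+5,\quad 2s_0+5,\quad s+s_0+6,\quad 10.02 ,
\end{equation}
where the third couples $l=1$ to $l=0$ through a gradient. This gives the power of $\delta$ in Eq.~\eqref{eq:main} and the stated corrections.

{\bf Three-body matching.}
When an atom of spin $\sigma$ approaches a close pair, the pair amplitude behaves as $x^{s-1}Y_{1\mu}(\hat{\bf x})$ in their separation ${\bf x}$ \cite{WL}. We normalize the operators by
\begin{align}
\psi_\sigma({\bf R+x})\,\Phi({\bf R})&\simeq\sum_\mu d_\mu({\bf x})\,O^\sigma_\mu({\bf R}),
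\label{eq:fact}\\
D_\mu({\bf q})&=\sqrt{4\pi/3}\;q^{-s-2}\,Y_{1\mu}(\hat{\bf q}),
\end{align}
where $D_\mu$ is the Fourier transform of $d_\mu$. The addition theorem gives
\begin{equation}
\sum_\mu D_\mu^*({\bf q})D_\mu({\bf q}')=(qq')^{-s-2}\,\hat{\bf q}\cdot\hat{\bf q}' .
\end{equation}
Isotropy implies $\langle O_\mu^{\sigma\dagger}O^\sigma_{\mu'}\rangle=b_\sigma\delta_{\mu\mu'}$. The singularity \eqref{eq:fact} then contributes $b_\sigma K^{-2s-4}$ to $n_P$, and Eq.~\eqref{eq:nptail} identifies
\begin{equation}
b_\up=\cM\cC_{2,1},\qquad b_\dn=\cM\cC_{1,2}.
\end{equation}

Now evaluate Eq.~\eqref{eq:W} in a state of three slow atoms. The vector $B_{\bf k}\varphi$ contains a $\dn$ atom at ${\bf R}$ and a $\sigma$ atom at ${\bf R+x}$. To leading order their total momentum is $-{\bf k}$, and their relative wave function is $e^{i{\bf k\cdot x}/2}\varphi({\bf x})$. Its overlap with a state of relative momentum $p$ is a Fourier integral with wave numbers between $|p-k/2|$ and $p+k/2$. For $t\neq1$ these are all large, so the integral is governed by the singularity at ${\bf x}=0$. We may therefore replace $\varphi$ by Eq.~\eqref{eq:fact} and evaluate the integrals with a vanishing exponential cutoff.

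The phase space is
\begin{equation}
2\pi\int\frac{d{\bf p}'}{(2\pi)^3}\,\delta_\mathrm{D}(p^2-p'^2)\,(\cdots)=\frac{p}{2\pi}\langle\cdots\rangle ,
\end{equation}
where the brackets now denote an angular average. It follows that
\begin{equation}
\delta^2S_k=\frac{p}{2\pi}\left(\frac k2\right)^{-2s-4}\sum_\sigma b_\sigma f_\sigma(t),
\label{eq:assemble}
\end{equation}
where $f_\sigma$ is the squared overlap, averaged over angles and summed over $\mu$, in units $k/2=1$. We use these units below, and define ${\bf q}_\pm=-\hat{\bf k}\pm{\bf p}$ with $p=t$.

For $\sigma=\dn$ the recoiling atoms are identical and do not interact. Thus
\begin{equation}
f_\dn=\frac12\sum_\mu\big\langle|D_\mu({\bf q}_+)-D_\mu({\bf q}_-)|^2\big\rangle=f_d-f_x .
\end{equation}
With $c=\hat{\bf p}\cdot\hat{\bf k}$, we have $q_\pm^2=1+t^2\mp2tc$ and ${\bf q}_+\cdot{\bf q}_-=1-t^2$. Therefore
\begin{align}
f_d&=\frac12\int_{-1}^1dc\,(1+t^2-2tc)^{-s-2},\\
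f_x&=(1-t^2)\int_0^1dc\,\big[(1+t^2)^2-4t^2c^2\big]^{-(s+3)/2},
\end{align}
which are Eqs.~\eqref{eq:fd} and \eqref{eq:fx}.

For $\sigma=\up$ the plane-wave result is $f_d$, but the $s$ wave must be corrected. Since $p|a|\gg1$, its radial function is $\cos(tx)/tx$ instead of $\sin(tx)/tx$. Taking the quantization axis along ${\bf k}$, only $\mu=0$ has an $s$-wave component. Define
\begin{equation}
w=\int d{\bf x}\;e^{i\hat{\bf k}\cdot{\bf x}}\,d_0({\bf x})\,\frac{e^{itx}}{tx}.
\label{eq:wdef}
\end{equation}
The angular integral is real, so the interacting and free overlaps are $\mathrm{Re}\,w$ and $\mathrm{Im}\,w$. Hence
\begin{equation}
f_\up=f_d-(\mathrm{Im}\,w)^2+(\mathrm{Re}\,w)^2=f_d+\mathrm{Re}\,w^2 .
\end{equation}
This is nonnegative, because $(\mathrm{Im}\,w)^2$ is the $s$-wave part of $f_d$.

Fourier inversion gives $d_0=i\gamma\,x^{s-1}\,\hat{\bf x}\cdot\hat{\bf k}$, with $4\pi\gamma=s/[\Gamma(s+2)\sin(\pi s/2)]$. Then
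\begin{equation}
w=-\frac{4\pi\gamma}{t}\int_0^\infty dx\,\big(x^{s-2}\sin x-x^{s-1}\cos x\big)e^{itx}.
\end{equation}
Using $\int_0^\infty dx\,x^{\nu-1}e^{i\kappa x}=\Gamma(\nu)e^{i\pi\nu/2}(\kappa+i0)^{-\nu}$, the integral equals
\begin{equation}
-\frac{\Gamma(s-1)}{2}\,e^{i\pi s/2}
\left[\frac{t+s}{(t+1)^{s}}-\frac{t-s}{(t-1+i0)^{s}}\right].
\end{equation}
Since $\Gamma(s+2)=s(s^2-1)\Gamma(s-1)$, this gives Eq.~\eqref{eq:w}. Restoring $p=kt/2$ and $(k/2)^2=\delta/(3+t^2)$ in Eq.~\eqref{eq:assemble} yields Eq.~\eqref{eq:main}.

The function $w$ admits an independent check. The zero-energy three-body equation \cite{STM} at $a=\infty$ reads
\begin{equation}
\int\frac{d{\bf q}}{(2\pi)^3}\frac{D_0({\bf q})}{k^2+q^2+{\bf k\cdot q}}=-\frac{\sqrt3\,k}{8\pi}D_0({\bf k}).
\end{equation}
By Eq.~\eqref{eq:wdef}, the left side is $tw/4\pi$ continued to $t=i\sqrt3$. The equation therefore requires $w(i\sqrt3)=i\,2^{-s-2}$. Substituting Eq.~\eqref{eq:w} turns this condition into exactly Eq.~\eqref{eq:s}.

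The first correction to Eq.~\eqref{eq:main} follows from the same steps with $D=q^{-s_0-2}$. It has the same form, with $s\to s_0$ and
\begin{align}
f_x&\to\int_0^1dc\,\big[(1+t^2)^2-4t^2c^2\big]^{-(s_0+2)/2},\\
w&\to ie^{i\pi s_0/2}\,\frac{(t-1+i0)^{-s_0}-(t+1)^{-s_0}}{2ts_0\cos(\pi s_0/2)} .
\end{align}
The amplitudes $b_\sigma$ are then the coefficients of $K^{-2s_0-4}$ in $n_P$.

{\bf Weak coupling.}
For $|a|\sqrt\delta\ll1$ we expand in $g=4\pi a$. Near a triplet with $\up$ atoms at ${\bf r}_1$ and ${\bf r}_2$, the unperturbed amplitude is ${\bf C}\cdot({\bf r}_1-{\bf r}_2)$. The ideal-gas triplet density there is $n_\dn n_\up^2\langle K^2\rangle_\up r_{12}^2/3$, so that
\begin{equation}
\langle C_i^\dagger C_j\rangle=\tfrac13\,n_\up^2n_\dn\langle K^2\rangle_\up\,\delta_{ij}.
\end{equation}
Each $\up\dn$ pair acquires a scattered wave equal to $-a/r$ times the amplitude at its center. Adding this wave for one pair and reading off $4\pi A$ for the other gives
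\begin{equation}
\varphi({\bf x})\simeq g\left[{\bf C\cdot x}-\frac a2\,{\bf C}\cdot\hat{\bf x}\right].
\end{equation}
We multiply by $e^{i{\bf k\cdot x}/2}$ and integrate against the scattering state $e^{-i{\bf p\cdot x}}-a\,e^{ipx}/x$. Away from the branch the term of order $g$ vanishes, leaving
\begin{equation}
ig^2\,{\bf C}\cdot\left[\frac{{\bf q}_+}{q_+^4}-\frac{{\bf k}}{(k^2/4-p^2)^2}\right].
\end{equation}
The first term has the form of $D_\mu$ with $s=1$ and gives Eq.~\eqref{eq:bweak}. The second describes rescattering and is absent for a recoiling $\dn\dn$ pair. Squaring and using
\begin{equation}
\left\langle\frac{\hat{\bf k}\cdot{\bf q}_+}{q_+^4}\right\rangle=\frac1{2(t^2-1)}-\frac{L}{4t}
\end{equation}
gives Eq.~\eqref{eq:wweak}.

\end{document}
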